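# Vine orders: a poset characterization of all MAT-free arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran, Tran and Tsujie showed that MAT-partitions of graphic arrangements are equivalent to certain posets, the locally regular vines. We remove the hypothesis that the arrangement is graphic. Over any field, the MAT-partitions of any arrangement correspond bijectively to the partial orders on its hyperplanes that satisfy three combinatorial axioms. Root posets of all types are examples. This answers a question of Cuntz and Mücksch in full. We also prove a converse of the ideal-free theorem, extend the level-by-level construction of vines to all arrangements, and show that MAT-freeness is not closed under localization.

## 1. Introduction

An *arrangement* $A$ is a finite set of hyperplanes $H=\ker\alpha_H$ in an $\ell$-dimensional vector space $V$ over an arbitrary field. We use matroid language for the vectors $\alpha_H$. The *flats* of $A$ are its localizations. *Lines* and *planes* are flats of rank 2 and 3, and a line is *long* if it has at least three elements. We write $B\cup K$ for $B\cup\{K\}$, and similarly $B\setminus K$.

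For an arrangement $B$ and any hyperplane $K$, put
$$b(B,K)=\sum_{L}(|L|-2)=|B\cup K|-1-|(B\cup K)^K|,$$
where $L$ runs over the lines of $B\cup K$ through $K$, and $(B\cup K)^K$ is the restriction to $K$.

Given $h:A\to\mathbb Z_{>0}$, put $\pi_k=h^{-1}(k)$ and $A_k=\pi_1\cup\dots\cup\pi_k$. We call $h$ an *MAT-labeling* if, for all $k\geq1$:

* **(M1)** $\pi_k$ is independent, and its span contains no element of $A_{k-1}$;
* **(M2)** $b(A_{k-1},K)=k-1$ for all $K\in\pi_k$.

The nonempty blocks $\pi_k$ form an *MAT-partition*, and $A$ is *MAT-free* if it has an MAT-labeling. This is the definition used in [TTT1]. Over infinite fields it agrees with that of [CM]; see [HR].

### Previous results

Abe, Barakat, Cuntz, Hoge and Terao [ABCHT] proved that root height is an MAT-labeling of every ideal of a root poset. They deduced the *ideal-free theorem* conjectured by Sommers and Tymoczko [ST]: every such ideal is free, with exponents dual to its height distribution.

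Cuntz and Mücksch [CM, Problem 47] asked whether MAT-freeness can be characterized by a partial order generalizing the root poset. They also asked whether MAT-freeness is closed under localization [CM, §6].

To my knowledge, both questions had been answered only for graphic arrangements.

* Tran and Tsujie [TT] proved that a graphic arrangement is MAT-free exactly when the graph is strongly chordal. This gives closure under localization for graphs.
* Tran, Tran and Tsujie [TTT1, Theorem 6.10] proved that MAT-labeled graphs and locally regular vines form equivalent categories. They left the extension to other root systems open.
* Their sequel [TTT2] gives further models for MAT-labeled complete graphs.

### New results

For a partial order on $A$, *ideal* means downward closed subset, and ${\downarrow}K=\{H:H\le K\}$. The *height* of $K$ is the largest cardinality of a chain with top $K$. The order is *graded* if every cover raises the height by exactly one.

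**Definition.** A *vine order* on $A$ is a partial order with the following properties.

* **(V1)** Every circuit $C$ has at least two elements that are not maximal in $C$.
* **(V2)** If $K$ covers $H$, then the line through $H$ and $K$ contains a third element below $K$.
* **(V3)** If $K$ covers $H$, and $Y$ is a plane of the arrangement ${\downarrow}K$ containing both, then $H$ and $K$ lie on equally many lines of $Y$.

Axiom (V1) replaces the forest condition for vines, and (V2) and (V3) replace the proximity condition. The axioms involve no labels and do not assume that the order is graded.

Given an MAT-labeling $h$, write $H\prec K$ if $h(H)<h(K)$ and the line through $H$ and $K$ contains a third element $H'$ with $h(H')<h(K)$. Let $\le_h$ be the partial order generated by $\prec$.

**Theorem A.** *Let $A$ be any arrangement.*

1. *The map $h\mapsto{\le_h}$ is a bijection from the MAT-labelings of $A$ to the vine orders on $A$. Every vine order is graded, and the inverse map takes an order to its height function.*
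2. *The ideals of $\le_h$ are exactly the subsets $I\subseteq A$ for which $h|_I$ is an MAT-labeling.*
3. *For the height labeling of a Weyl arrangement of any type, $\le_h$ is the root order.*

The bijection is an isomorphism of categories (Corollary 5). For graphs it gives the correspondence of [TTT1], which we rederive in Section 4.

Call a partial order on $A$ *ideal-free* if every ideal $I$ is a free arrangement and, for each $k\ge1$, the number of exponents of $I$ that are at least $k$ equals the number of elements of $I$ of height $k$.

**Theorem B.** *A partial order is ideal-free if and only if its height function $h$ is an MAT-labeling and the order contains $\le_h$. The vine orders are exactly the inclusion-minimal ideal-free orders. In particular,*
$$A\text{ is MAT-free}\iff A\text{ has a vine order}\iff A\text{ has an ideal-free order}.$$

A vine is built by repeatedly choosing a forest. In general, forests are replaced by linearly independent sets of differential forms. Let $\Omega(B)$ be the module of logarithmic 1-forms of $B$, graded by $\deg x_i=1$ and $\deg dx_i=0$.

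**Theorem C.** *Let $h$ be an MAT-labeling of $A$, order $A$ by $\le_h$, and let $k\geq 1$.*

1. *For each $K\in A$, the space $\Omega({\downarrow}K)_{-h(K)}$ is one-dimensional. Let $\omega_K$ span it. The forms $\omega_H$, $H\in\pi_k$, are a basis of $U_k:=\Omega(A_k)_{-k}$.*
2. *If $h(K)>1$, then $\alpha_K\omega_K=\sum_H c_{HK}\omega_H$, where $H$ runs over the elements covered by $K$ and all the scalars $c_{HK}$ are nonzero.*
3. *Call a hyperplane $K\notin A_k$ of $V$ admissible if $b(A_k,K)=k$. This holds if and only if some nonzero $u_K\in U_k$ pulls back to zero on $K$. In that case $u_K$ is unique up to a scalar.*
4. *Let $\sigma$ be a set of hyperplanes outside $A_k$. Giving them the label $k+1$ yields an MAT-labeling of $A_k\cup\sigma$ if and only if they are all admissible and the forms $u_K$, $K\in\sigma$, are linearly independent.*

Thus the possible next blocks of an MAT-partition are always the independent sets of a matroid.

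The second question of Cuntz and Mücksch has a negative answer.

**Theorem D.** *There is an MAT-free subarrangement of the Weyl arrangement $E_8$, with 39 hyperplanes, that has a localization which is not MAT-free. In every positive characteristic there is an MAT-free arrangement of rank 4 with such a localization.*

Rank 4 is the smallest possible, since all arrangements of rank at most 2 are MAT-free.

## 2. Three lemmas on free arrangements

For $H\notin B\cup K$, the definition of $b$ gives
$$b(B\cup H,K)-b(B,K)=\begin{cases}1&\text{if $H,K$ are collinear with a third element, lying in $B$},\\0&\text{otherwise.}\end{cases}\tag{1}$$

Let $S=\operatorname{Sym}V^*$ and $Q(B)=\prod_{H\in B}\alpha_H$. Let $D(B)$ be the module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in\alpha_HS$ for all $H\in B$. The arrangement $B$ is *free* if $D(B)$ is a free module. The degrees of a homogeneous basis then form the multiset $\exp B$. We use the following known facts.

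* **(F1)** Flats of a free arrangement are free [OT, Theorem 4.37].
* **(F2)** If $K\notin B$, every element of $D(B)$ of degree less than $b(B,K)$ lies in $D(B\cup K)$ [OT, Proposition 4.41].
* **(F3)** If $K\notin B$ and both $B$ and $B\cup K$ are free, then $\exp(B\cup K)$ arises from $\exp B$ by replacing one entry $b(B,K)$ with $b(B,K)+1$ [OT, Theorem 4.46].
* **(F4)** A free arrangement of rank $r$ has exactly $r$ positive exponents. If $r>0$, one of them is 1 [OT, §4.2].
* **(F5)** An MAT-labeled arrangement is free, and for each $k\geq1$ exactly $|\pi_k|$ of its exponents are at least $k$.

Fact (F5) is the Multiple Addition Theorem [ABCHT, Theorem 3.1], applied block by block. Over a finite field one first extends scalars, which changes neither the matroid, nor freeness, nor the exponents.

For $K\notin B$ and $v\notin K$, the derivation $Q(B)\partial_v$ lies in $D(B)$ but not in $D(B\cup K)$. So (F2) gives
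$$b(B,K)\le\max\exp B\qquad(B\text{ free},\ K\notin B).\tag{2}$$
In particular, by induction, the nonempty blocks of an MAT-labeling are $\pi_1,\dots,\pi_n$ for some $n$.

**Lemma 1.** *Let $H,K\notin B$ be distinct and collinear with an element of $B$. If $B$ and $B\cup H$ are free, then $b(B,K)\le b(B,H)$.*

*Proof.* Put $a=b(B,H)$. By (F3), $\dim D(B)_a=\dim D(B\cup H)_a+1$. Choose $\eta\in D(B)_a$ outside $D(B\cup H)$.

Suppose $b(B,K)>a$. Then $\eta\in D(B\cup K)$ by (F2). By (1), $b(B\cup K,H)=a+1$. A second application of (F2) gives $\eta\in D(B\cup K\cup H)$, a contradiction. ∎

**Lemma 2.** *Let $I$ be an arrangement and $\sigma\subseteq I$. Suppose that $I\setminus\tau$ is free for all $\tau\subseteq\sigma$, and that no long line of $I$ contains two elements of $\sigma$. Then every circuit of $I$ has at least two elements outside $\sigma$.*

*Proof.* Suppose a circuit $C$ has at most one element outside $\sigma$. Replace $I$ by the flat spanned by $C$, and $\sigma$ by $\sigma\cap C$. The hypotheses persist by (F1). Now $\sigma$ spans $I$, so $\operatorname{rank}I\le|\sigma|$.

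For $K\in\sigma$ put $m_K=b(I,K)+1$. By (1) and the hypothesis on lines, this number does not change when other elements of $\sigma$ are deleted from $I$. Fix $m$, and delete the elements $K$ with $m_K=m$ one at a time. By (F3), each deletion replaces an exponent $m$ with $m-1$. So $m$ occurs in $\exp I$ at least as often as among the $m_K$.

Hence the multiset $\{m_K:K\in\sigma\}$ is contained in the multiset of positive exponents of $I$. The latter has $\operatorname{rank}I\le|\sigma|$ entries, so the two are equal. By (F4), some $m_K$ equals 1. Deleting this $K$ turns a positive exponent into 0, so it lowers the rank. This is impossible, because $K$ lies in the circuit $C$. ∎

The next lemma is a converse of the Multiple Addition Theorem.

**Lemma 3.** *Let $B$ and $\sigma$ be disjoint arrangements, and let $k\ge0$. Suppose that for every $\tau\subseteq\sigma$ the arrangement $B\cup\tau$ is free, with exponents obtained from $\exp B$ by raising $|\tau|$ entries from $k$ to $k+1$. Then $b(B,K)=k$ for all $K\in\sigma$, the set $\sigma$ is independent, and its span contains no element of $B$.*

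*Proof.* By (F3), $b(B\cup\tau,K)=k$ whenever $\tau\subseteq\sigma$ and $K\in\sigma\setminus\tau$. For distinct $H,K\in\sigma$, compare $\tau=\sigma\setminus K$ with $\tau=\sigma\setminus\{H,K\}$. By (1), no long line of $B\cup\sigma$ contains both $H$ and $K$. By Lemma 2, every circuit of $B\cup\sigma$ has at least two elements in $B$. This gives the last two assertions. ∎

## 3. Proofs of Theorems A and B

For an arrangement $Y$ and $H\in Y$, let $n_Y(H)$ be the number of lines of $Y$ through $H$. Thus $n_Y(H)=|Y|-1-b(Y,H)$.

**Lemma 4.** *Let $\le$ be a partial order on $A$ that satisfies (V2), and in which any three collinear elements have a greatest one. Put $g(H)=1+b({\downarrow}H,H)$.*

*(a) If $H$ is maximal in an ideal $J$, then $b(J,H)=g(H)-1$.*

*(b) If $K$ covers $H$, then*
$$\sum_Y\bigl(n_Y(K)-n_Y(H)\bigr)=g(H)+1-g(K),\tag{3}$$
*where $Y$ runs over the planes of ${\downarrow}K$ containing $H$ and $K$.*

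*Proof.* (a) In a collinear triple of $J$ containing $H$, the greatest element must be $H$. So $J$ and ${\downarrow}H$ have the same long lines through $H$.

(b) Put $I={\downarrow}K$, and let $L$ be the line of $I$ through $H$ and $K$. Every other line of $I$ through $H$ or $K$ lies in exactly one plane containing $L$. So the left side of (3) equals
$$n_I(K)-n_I(H)=b(I,H)-b(I,K).$$
By definition, $b(I,K)=g(K)-1$. The element $H$ is maximal in the ideal $I\setminus K$. So (V2), (1) and part (a) give $b(I,H)=b(I\setminus K,H)+1=g(H)$. ∎

### Proof of Theorem A

**Step 1: a vine order gives an MAT-labeling.** Let $\le$ be a vine order. Three collinear elements form a circuit, so by (V1) they have a greatest element. Hence Lemma 4 applies.

By (V3) and (3), $g$ increases by exactly one along each cover. It equals 1 on minimal elements. So the order is graded, with height function $g$.

Use $g$ as a labeling. Each $\pi_k$ is an antichain. A circuit contained in $\pi_k$, or in $\pi_k\cup H$ with $H\in A_{k-1}$, would have at most one non-maximal element. So (V1) gives (M1). Each $K\in\pi_k$ is maximal in the ideal $A_{k-1}\cup K$, so Lemma 4(a) gives (M2).

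If $H\prec K$, the greatest element of the witnessing triple is $K$, so $H<K$. Conversely, by (V2) every cover is a relation $\prec$. Therefore $\le$ equals $\le_g$.

**Step 2: the ideals of $\le_h$.** Let $h$ be an MAT-labeling. By (M1), a collinear triple has a unique element of largest label. That element is its greatest element for $\le_h$. A cover of $\le_h$ must be a generating relation $H\prec K$, and its witness $H'$ also satisfies $H'\prec K$. So (V2) holds, and Lemma 4 applies.

Let $K\in\pi_k$. Lemma 4(a) for the ideal $A_{k-1}\cup K$ gives $g(K)=k$. Thus $g=h$.

Let $I$ be an ideal. Condition (M1) passes to $I$. For $K\in I\cap\pi_k$, Lemma 4(a) for the ideal $(I\cap A_{k-1})\cup K$ gives (M2). So $h|_I$ is an MAT-labeling.

If $I$ is not an ideal, there are $H\prec K$ with $K\in I$ and $H\notin I$. With $k=h(K)$, equation (1) gives
$$b(I\cap A_{k-1},K)\le b(A_{k-1}\setminus H,K)=k-2.$$
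So $h|_I$ violates (M2). This proves part 2. By (F5), every ideal of $\le_h$ is free.

**Step 3: $\le_h$ satisfies (V1).** Let $C$ be a circuit, $\sigma$ its set of maximal elements, and $I$ the ideal generated by $C$. The elements of $\sigma$ are maximal in $I$. So for $\tau\subseteq\sigma$ the set $I\setminus\tau$ is an ideal, and hence is free.

No long line of $I$ contains two elements of $\sigma$, because collinear triples have greatest elements. Lemma 2 now gives $|C\setminus\sigma|\ge2$.

**Step 4: $\le_h$ satisfies (V3).** Let $K$ cover $H$, and put $I={\downarrow}K$. Let $Y$ be a plane of $I$ containing $H$ and $K$, and put $B=Y\setminus\{H,K\}$.

The sets $B$ and $B\cup H$ are flats of the ideals $I\setminus\{H,K\}$ and $I\setminus K$, so they are free by (F1). By (V2), $H$ and $K$ are collinear with an element of $B$. Lemma 1 and (1) give
$$b(Y,K)=b(B,K)+1\le b(B,H)+1=b(Y,H).$$
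So every summand on the left of (3) is nonnegative. The right side is $h(H)+1-h(K)$, which is at most 0. Hence every summand vanishes, and this is (V3).

Thus $\le_h$ is a vine order. By Steps 1 and 2, its height function is $g=h$. This proves part 1.

**Step 5: root posets.** Root height is an MAT-labeling of a positive system $\Phi^+$ by [ABCHT]. If $\gamma$ covers $\beta$ in the root order, then $\gamma-\beta$ is a simple root, and it witnesses $\beta\prec\gamma$.

Conversely, let $\beta\prec\gamma$ with witness $\beta'$. The roots in the span of $\beta$ and $\gamma$ form a system $\Psi$ of type $A_2$, $B_2$ or $G_2$. The root poset of $\Psi^+=\Psi\cap\Phi^+$ consists of two simple roots below a chain. So $\{\beta,\beta',\gamma\}$ has a greatest element in that poset. This element has the largest height in $\Phi$, so it is $\gamma$. Hence $\gamma-\beta$ is a sum of positive roots, and $\beta<\gamma$ in the root order of $\Phi$. ∎

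A *map of arrangements* $A\to A'$ is a linear map $f:V^*\to V'^*$ that sends each $\alpha_H$, $H\in A$, to a nonzero multiple of some $\alpha_{f(H)}$ with $f(H)\in A'$. Graph homomorphisms induce such maps of graphic arrangements.

**Corollary 5.** *Over a fixed field, the following two categories are isomorphic:*

* *MAT-labeled arrangements, with the maps that preserve labels;*
* *vine-ordered arrangements, with the maps that preserve minimal elements and covers.*

*Proof.* Theorem A matches the objects. Since vine orders are graded, a map preserving minimal elements and covers preserves heights.

Conversely, let $f$ preserve labels. Then it preserves minimal elements. Let $K$ cover $H$, with witness $H'$. The labels show that $f(H)\ne f(K)$, so $f$ is injective on the span of $\alpha_H$ and $\alpha_K$. Hence $f(H')$ witnesses $f(H)\prec f(K)$. The labels differ by one, so this is a cover. ∎

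### Proof of Theorem B

Let $\le$ have height function $h$. Suppose $h$ is an MAT-labeling and $\le$ contains $\le_h$. Then every ideal of $\le$ is an ideal of $\le_h$. So $\le$ is ideal-free by Theorem A(2) and (F5).

Conversely, let $\le$ be ideal-free, let $I$ be an ideal, and let $k\ge0$. Put $B=I\cap A_k$ and $\sigma=I\cap\pi_{k+1}$. For $\tau\subseteq\sigma$, the set $B\cup\tau$ is an ideal. By the ideal-free property, its exponents are those required in Lemma 3. That lemma gives (M1) and (M2) for block $k+1$ of $h|_I$.

So $h|_I$ is an MAT-labeling for every ideal $I$ of $\le$, including $I=A$. By Theorem A(2), every ideal of $\le$ is an ideal of $\le_h$. Applied to principal ideals, this shows that $\le$ contains $\le_h$.

Thus vine orders are ideal-free, and every ideal-free order contains a vine order. It remains to show that vine orders are minimal. Suppose an ideal-free order $\le'$ is contained in $\le_h$. Its height function satisfies $h'\le h$ pointwise. The functions $h$ and $h'$ take each value equally often, because these multiplicities are determined by $\exp A$. So $h'=h$, and hence $\le'$ contains $\le_h$. ∎

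## 4. Building vine orders level by level

The module $\Omega(B)$ consists of the rational 1-forms $\omega$ such that $Q(B)\omega$ is polynomial and, for each $H\in B$, the form $\omega\wedge d\alpha_H$ has no pole along $H$. An element of $\Omega(B)$ with no pole along $H$ lies in $\Omega(B\setminus H)$. We need two more known facts.

* **(F6)** The modules $\Omega(B)$ and $D(B)$ are dual. If $\ell$ homogeneous elements of $\Omega(B)$ are $S$-independent and their degrees sum to $-|B|$, then they form a basis [OT, Theorem 4.75 and Proposition 4.80].
* **(F7)** If a homogeneous $\omega\in\Omega(B)$ has a pole along $K$, then $\deg\omega\ge-1-b(B,K)$.

Fact (F7) follows from Abe's residue sequence; see [AM, Lemma 2.2]. Here is the argument. Along each $H\in B$, the polynomial form $Q(B)\omega$ is a multiple of $d\alpha_H$. So along $K$ it equals $f\,d\alpha_K$, where $f\ne0$ is divisible by the equation of every hyperplane of $B^K$. Hence $\deg\omega+|B|\ge|B^K|$.

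For root systems, bases of the derivation modules compatible with all ideals were constructed in [EHNT]. Theorem C works on the dual side, where the generators $\omega_K$ are unique up to scalars.

### Proof of Theorem C

(1) Let $I\subseteq A_k$ be an ideal. By Theorem A(2), (F5) and (F6), the module $\Omega(I)$ is free and vanishes in degrees below $-k$. Also $\dim\Omega(I)_{-k}=|I\cap\pi_k|$, and any basis of this space extends to a homogeneous $S$-basis of $\Omega(I)$.

Taking $I={\downarrow}K$ with $K\in\pi_k$ gives the first assertion. The form $\omega_K$ has a pole along $K$, since $\Omega({\downarrow}K\setminus K)_{-k}=0$. It has no pole along any other element of $\pi_k$. So for every ideal $I\subseteq A_k$, the forms $\omega_H$ with $H\in I\cap\pi_k$ are independent, and hence are a basis of $\Omega(I)_{-k}$.

(2) Let $h(K)=k+1$. Then $\alpha_K\omega_K\in\Omega({\downarrow}K\setminus K)_{-k}$. Since the order is graded, the forms $\omega_H$ with $H$ covered by $K$ are a basis of this space.

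Suppose $c_{HK}=0$ for such an $H$. Then $\omega_K$ has no pole along $H$, so it lies in $\Omega({\downarrow}K\setminus H)$. By (V2) and (1), $b({\downarrow}K\setminus H,K)=k-1$. Now (F7) gives $\deg\omega_K\ge-k$, which is false.

(3) For $u\in U_k$, the form $u/\alpha_K$ lies in $\Omega(A_k\cup K)$ exactly when $u\wedge d\alpha_K$ vanishes along $K$. This means that $u$ pulls back to zero on $K$. So the kernel of the pullback on $U_k$ is
$$\alpha_K\cdot\Omega(A_k\cup K)_{-k-1}.\tag{4}$$
If $K$ is admissible, giving it the label $k+1$ yields an MAT-labeling of $A_k\cup K$. Then (4) is one-dimensional by part 1.

Conversely, a nonzero element of $\Omega(A_k\cup K)_{-k-1}$ has a pole along $K$, because $\Omega(A_k)_{-k-1}=0$. So $b(A_k,K)\ge k$ by (F7), and equality holds by inequality (2).

(4) Suppose $\sigma$ is a valid block. Its elements are admissible by (M2). By the proof of part 1, the forms $\omega_K$, $K\in\sigma$, are $S$-independent. So the forms $u_K=\alpha_K\omega_K$ are linearly independent.

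Conversely, suppose the $u_K$, $K\in\sigma$, are independent. Extend them to a homogeneous $S$-basis of $\Omega(A_k)$. For $\tau\subseteq\sigma$, replace $u_K$ with $u_K/\alpha_K$ for each $K\in\tau$. By (F6), the result is a basis of $\Omega(A_k\cup\tau)$. So $A_k\cup\tau$ is free, with $|\tau|$ exponents raised from $k$ to $k+1$. Lemma 3 gives (M1) and (M2) for $\sigma$. ∎

**Corollary 6.** *A vine order can be partitioned into saturated chains that start at minimal elements and whose sizes are the positive exponents of $A$. A union of $k$ antichains has at most $|A_k|$ elements.*

*Proof.* Consider the matrix $(c_{HK})$ with $H\in\pi_k$ and $K\in\pi_{k+1}$, where $c_{HK}=0$ unless $K$ covers $H$. By Theorem C its columns are independent. A nonzero term of a nonzero maximal minor matches $\pi_{k+1}$ injectively into $\pi_k$ along covers.

These matchings combine into chains, exactly $|\pi_k|$ of which have at least $k$ elements. By (F5), their sizes are the positive exponents $d_i$. A union of $k$ antichains has at most $\sum_i\min(k,d_i)=|A_k|$ elements. ∎

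### The graphic case

We now derive the correspondence of [TTT1] from Theorem C. A *vine* on $[\ell]$ is a sequence of forests $F_1,F_2,\dots$, where $F_1$ has vertex set $[\ell]$ and the vertices of $F_{m+1}$ are the edges of $F_m$. It is *locally regular* exactly when adjacent vertices of $F_{m+1}$ always share an end in $F_m$ [TTT1, Proposition 4.4].

Identify an edge $ij$ with the hyperplane $x_i=x_j$. For $C\subseteq[\ell]$, consider the form
$$\gamma_C=\sum_{i\in C}\frac{dx_i}{\prod_{j\in C\setminus i}(x_i-x_j)},$$
which appears in [Ch] and [AM]. It has degree $1-|C|$ and is logarithmic for every graph in which $C$ is a clique. Comparing coefficients gives
$$(x_i-x_j)\gamma_C=\gamma_{C\setminus j}-\gamma_{C\setminus i}\qquad(i\ne j\text{ in }C).\tag{5}$$

We claim that MAT-labeled graphs $G$ on $[\ell]$ with labels at most $k$ correspond bijectively to locally regular vines $(F_1,\dots,F_k)$, in the following way. For an edge $e=ij$ of label $m$, let $C_e$ consist of $i$, $j$ and the $m-1$ vertices joined to both by edges of smaller label. Give a vertex $v$ the set $\{v\}$. Then:

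* $C_e$ is a clique, and we may take $\omega_e=\gamma_{C_e}$;
* the edges of label $m$ are the edges of $F_m$, and the ends of $e$ in $F_m$ have the sets $C_e\setminus i$ and $C_e\setminus j$.

Distinct edges of the same label then have distinct sets, since their forms are independent.

The claim is clear for $k=1$. Assume it for $k$. A non-edge $ij$ is admissible exactly when the set $N$ of common neighbors of $i$ and $j$ has $k$ elements.

Let $ij$ be admissible. The arrangement of $G$ is free, so $G$ is chordal [ER, Theorem 3.3], and hence $N$ is a clique. Since $\gamma_{N\cup i}$ has degree $-k$, the clique $N\cup i$ contains an edge $e$ of label $k$. In every triangle on $e$, the other two edges have smaller labels. So $N\cup i\subseteq C_e$, and equality holds by cardinality.

The edge $e$ contains $i$. Otherwise it would lie in $N\cup j$, and the same argument would give $C_e=N\cup j$. Likewise $N\cup j=C_f$ for an edge $f$ of label $k$ containing $j$. Thus $e$ and $f$ share the end with set $N$ in $F_k$.

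Conversely, let distinct edges $e,f$ of $F_k$ share an end with set $N$. Write $C_e=N\cup i$ and $C_f=N\cup j$, where $i\ne j$. The pair $ij$ is not an edge of $G$, since $\gamma_{N\cup\{i,j\}}$ has degree $-k-1$. By (4) and (5), $ij$ is admissible and
$$u_{ij}=\omega_e-\omega_f.$$
Its set of common neighbors has $k$ elements, so it is $N$.

So admissible pairs $ij$ correspond bijectively to pairs $\{e,f\}$ that share an end in $F_k$. A set of vectors $\omega_e-\omega_f$ is independent exactly when the corresponding pairs form a forest. By Theorem C(4), choosing the next block is therefore the same as choosing $F_{k+1}$. Equation (5) gives $\omega_{ij}=\gamma_{N\cup\{i,j\}}$, which completes the induction.

By Theorem C(2), the vine order is the node poset of [TTT1] with its bottom level $[\ell]$ removed.

## 5. Proof of Theorem D

Here we regard hyperplanes as points of the projective space $\mathbb P(V^*)$. The next lemma extends the addition of an MAT-simplicial vertex in [TT].

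**Lemma 7.** *Let $B$ be MAT-labeled and contained in a projective subspace $W$. Let $K_1,\dots,K_m$ be distinct points outside $W$. Suppose that for $i<j$ the line through $K_i$ and $K_j$ contains a point of $B$ of label less than $j$. Then giving each $K_j$ the label $j$ yields an MAT-labeling.*

*Proof.* The enlarged block $j$ is independent, and its span meets $W$ in the span of the old block. If its span contained some $K_i$ with $i<j$, then the span of the old block would contain a point of $B$ of smaller label. So (M1) holds.

For $K_j$, a line through $K_j$ that contains exactly $t$ earlier points $K_i$ contributes $t$ to (M2). The total is $j-1$.

For $H\in B$, a line through $H$ not lying in $W$ contains no other point of $B$. If it contains $K_i$ and $K_j$ with $i<j$, then $h(H)<j$. So it contains at most one point of label less than $h(H)$, and contributes nothing. ∎

### The example in $E_8$

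Number the simple roots as in Bourbaki. So $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_8$ form a path, $\alpha_2$ is adjacent to $\alpha_4$, and $\alpha_1,\dots,\alpha_6$ span $E_6$. Let $\theta$ be the highest root of $E_6$. The only roots of $E_6$ of heights 11, 10 and 9 are $\theta$, $\theta-\alpha_2$ and $\theta-\alpha_2-\alpha_4$.

Start from the height labeling of $E_6^+$. Delete $\theta-\alpha_2$, and give $\theta$ the label 10. The roots $\alpha_2$, $\theta-\alpha_2$ and $\theta$ are collinear, so by (1) the deletion lowers $b(\,\cdot\,,\theta)$ from 10 to 9. The result is therefore an MAT-labeling.

Put
$$u=\alpha_4+\alpha_5+\alpha_6+\alpha_7+\alpha_8,\qquad v=\alpha_5+\alpha_6+\alpha_7.$$
These roots are independent modulo the span of $E_6$. Add the roots $u,\,u+\alpha_2$ with labels $1,2$. Then add the roots $v,\,v+\alpha_4$ with labels $1,2$. By two applications of Lemma 7, we obtain an MAT-free arrangement $A\subseteq E_8^+$ with 39 elements.

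Consider the flat of $A$ spanned by the independent vectors $\alpha_2,\alpha_4,\theta,u,v$. A simply laced root system of rank 3 has at most six positive roots. So the positive roots of $E_6$ in this span are exactly
$$\alpha_2,\quad\alpha_4,\quad\alpha_2+\alpha_4,\quad\theta,\quad\theta-\alpha_2,\quad\theta-\alpha_2-\alpha_4.$$
The flat consists of these roots except $\theta-\alpha_2$, together with the four added roots. Substitute
$$\alpha_2=x_1-x_2,\quad\alpha_4=x_2-x_3,\quad u=x_4-x_1,\quad v=x_5-x_2,\quad\theta=x_6-x_3.$$
The flat becomes the graphic arrangement of the 3-sun, which is the triangle $123$ together with the triangles $124$, $235$ and $136$.

The 3-sun is not MAT-free [TT]. Here is a direct proof. Its positive exponents are $1,2,2,2,2$, so an MAT-labeling would use only the labels 1 and 2. By (M1), each triangle has exactly one edge of label 2. By (M2), such an edge lies in exactly one triangle. But every edge of $123$ lies in two triangles.

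### Rank 4 in positive characteristic

Choose a finite field $\mathbb F_q$ of the given characteristic that contains four elements whose six pairwise sums are distinct. The corresponding four points $(t,t^2)$ of the affine plane determine six distinct directions.

In $\mathbb P^3(\mathbb F_q)$, take a line $L$ and three distinct planes $\Pi_1,\Pi_2,\Pi_3$ through it. Label the points of $L$ by $1,1,2,\dots,q$. This is an MAT-labeling. Fix a point $z\in L$ of label 1. Let $T\subseteq\Pi_3\setminus L$ consist of four points whose six joining lines meet $L$ in six distinct points. Call this set of six points $R$.

For $s=1,2$, list the $q^2$ points of $\Pi_s\setminus L$, beginning with $q$ points on one line through $z$. Each list satisfies the hypothesis of Lemma 7 over $L$. Indeed, for $j\le q$ the relevant point of $L$ is $z$, and for $j>q$ every label on $L$ is less than $j$.

The first list gives an MAT-labeling of $\Pi_1$ with largest label $q^2$. Now apply Lemma 7 to $B=\Pi_1$, using the second list followed by $T$. The points of $T$ have indices greater than $q^2$, so the hypothesis holds for them too. Hence $\Pi_1\cup\Pi_2\cup T$ is MAT-free of rank 4.

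Its flat in $\Pi_3$ is $Y=L\cup T$. The line $L$ is modular in $Y$, so $Y$ is supersolvable with positive exponents $1,4,q$. Suppose $Y$ has an MAT-labeling. By (F5), the set $Y_4$ of points with label at most 4 has nine elements, and the blocks $5,\dots,q$ are singletons. By (M2), the point of label $k\ge5$ lies on exactly five lines of $Y_k$.

In any subset of $Y$ containing $T\cup R$, a point of $T$ lies on at least six lines, and a point of $R$ lies on exactly four. So by downward induction on $k$, all ten points of $T\cup R$ lie in $Y_4$. This is a contradiction.

The argument concerns only the matroid, so the example remains valid over every extension field. ∎

## 6. Two limits of the theorem

**The order must be taken together with the arrangement.** The root posets of $B_3$ and $C_3$ are isomorphic, and the two systems define the same arrangement. The coordinate hyperplanes are the only elements that lie on two four-point lines. They have heights $1,2,3$ in $B_3$ and $1,3,5$ in $C_3$. So the two MAT-partitions are not isomorphic, and the abstract poset alone does not determine the MAT-partition.

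**Theorem A fails for general matroids.** Conditions (M1), (M2) and (V1)–(V3) make sense for every simple matroid. Consider the rank 3 matroid on the eleven points
$$z,\quad a_{-1},a_0,a_1,a_2,\quad b_{-1},b_0,b_1,\quad c_0,c_1,\quad p,$$
whose long lines are:

* $\{z,a_{-1},a_0,a_1,a_2\}$, $\{z,b_{-1},b_0,b_1\}$ and $\{z,c_0,c_1,p\}$;
* the triples $\{a_i,b_j,c_{i+j}\}$ with $i+j\in\{0,1\}$;
* $\{p,a_1,b_1\}$, $\{p,a_0,b_{-1}\}$ and $\{p,a_{-1},b_0\}$.

Counting along these lines shows that the partition
$$(z,a_0,c_0\mid b_0,c_1\mid a_1,b_1\mid a_{-1},b_{-1}\mid a_2\mid p)$$
satisfies (M1) and (M2). In an order with these heights, $p$ would cover $a_2$. But $\{p,a_2\}$ is a two-point line, so (V2) would fail. Theorem A therefore depends on representability, which enters the proof through logarithmic derivations.
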